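\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\disp}{\mathrm{disp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Self-similar flocking in kinetic alignment dynamics]{Absence of mass concentration and self-similar flocking in kinetic alignment dynamics}
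\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kinetic Cucker--Smale equation contracts phase-space volume. Its mono-kinetic solutions are known to concentrate mass on null sets as $t\to\infty$ for certain smooth data. We ask whether this can happen when the initial distribution is integrable, and what the limiting state looks like. We give two answers. (i) No concentration. Every large-time limit of the spatial density is absolutely continuous. (ii) Self-similar collapse. On the torus, every solution approaches, strongly in $L^1$, a finite sum of traveling flocks. In each of them the velocities collapse with a fixed profile, at an exponential rate equal to the limiting averaged density. In the whole space the same holds with countably many flocks, up to a part which vanishes locally. The results hold in every dimension, for all integrable data of finite energy and for smooth radial kernels of short or long range. No connectivity, thickness or smallness is assumed.
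\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and statement of main results}

This paper deals with the large-time behavior of the kinetic alignment equation
\begin{equation}\label{eq:K}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big((b-av)f\big)=0,\qquad a:=\phi*\rho,\quad b:=\phi*(\rho u).
\end{equation}
Here $f(t,x,v)\ge0$ is the distribution of agents with position $x\in\Omega$ and velocity $v\in\RR^n$, with density $\rho=\int f\dd v$ and momentum $\rho u=\int vf\dd v$. The domain $\Omega$ is $\RR^n$ or $\TT^n=\RR^n/2\pi\mathbb{Z}^n$. Equation \eqref{eq:K} is the mean-field description \cite{HT2008,HL2009} of the Cucker--Smale model \cite{CS2007},
\[
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N\phi(x_i-x_j)(v_j-v_i).
\]
The averaged density $a=\phi*\rho$ is called the \emph{thickness}.

The vector field in \eqref{eq:K} has divergence $-na$. Hence $f$ grows along characteristics and $\int f\log f$ increases, as observed in \cite{HT2008}. A crowd which stays together is squeezed into a vanishing volume of phase space. This does not say how the compression is shared between positions and velocities, and we settle that question in two stages.

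(i) We prove that no mass is compressed onto a null set of positions.

(ii) We show that the compression in velocity is asymptotically self-similar, and we find its exact rate. This gives the large-time behavior of $f$ in the norm of $L^1$.

\subsection{Communication kernels and solutions}
For $x\in\Omega$ we let $|x|$ denote the distance to the origin.

\begin{assumption}[{\bf Admissible kernels}]\label{ass}
The kernel $\phi(x)=\varphi(|x|)$ belongs to $W^{2,\infty}(\Omega)$. The profile $\varphi\ge0$ is $C^1$ and non-increasing, $\varphi(0)>0$, and for every $\eps>0$ there is a constant $C_\eps$ such that
\begin{equation}\label{eq:tail}
|\varphi'(r+\eps)|\le C_\eps\,\varphi(r),\qquad r\ge0.
\end{equation}
\end{assumption}

Condition \eqref{eq:tail} is automatic when $\varphi$ has compact support. It also holds for the Gaussian and for the Cucker--Smale profiles $(1+r^2)^{-\beta}$ with any $\beta\ge0$. Neither the range nor the amplitude of the kernel is restricted.

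The initial data are only required to satisfy
\begin{equation}\label{eq:data}
f_0\in L^1_+(\Omega\times\RR^n),\qquad \iint f_0\dd x\dd v=1,\qquad \iint|v|^2f_0\dd x\dd v<\infty.
\end{equation}
By a \emph{solution} we mean a function $f\in C([0,\infty);L^1_+)$ whose energy is locally bounded in time and which is the push-forward of $f_0$ by its own characteristic flow. The fields $a,b$ and their $x$-gradients are then continuous, and bounded on finite time intervals, so this flow consists of $C^1$ diffeomorphisms. Such solutions exist for all data \eqref{eq:data}.\footnote{For compactly supported data see \cite{HL2009,CCR2011}. In general, truncate $f_0$. The energy does not increase, so the approximate fields $a,b$ are uniformly bounded and Lipschitz in $(t,x)$. Along a subsequence the fields and their flows converge locally uniformly, and the energy bound allows one to pass to the limit in the definition of $a$ and $b$. We do not use uniqueness.}

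\subsection{The shape of the limiting flock}
For heavy-tailed kernels, $\int^\infty\varphi=\infty$, and compactly supported data, the velocities converge exponentially to their mean and the density converges weakly to a traveling measure \cite{HL2009,CFRT2010}. Flocking estimates for long-range kernels and data without compact support are found in \cite{HW2025,Mar2026}. For short-range kernels, alignment is known on the circle \cite{DS2021}, and in higher dimensions under large coupling or lower bounds on the averaged density \cite{MPT2019,Tad2021,Shv2024}. In general it fails, since groups of agents may travel along disjoint lanes and never communicate.

The structure of the limiting measure has been studied for the pressureless Euler alignment system, that is, for mono-kinetic solutions $f=\rho\,\delta(v-u)$. In one dimension, \cite{LS2019} estimates its distance from the uniform distribution. For unidirectional flows with heavy-tailed kernels, it was shown in \cite{LLST2022} that the mass initially placed on $\{\partial_1u_0+\phi*\rho_0=0\}$ ends up on a Lebesgue null set. Thus alignment \emph{can} create a singular density out of a smooth one. These works rely on the conservation law for $\partial_1u+\phi*\rho$, which is lost for general multi-dimensional flows. In \S\ref{sec:ac} we prove that concentration never occurs for integrable kinetic data.

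\begin{theorem}[{\bf No mass concentration}]\label{thm:ac}
Let $n\ge1$, let $\phi$ satisfy Assumption \ref{ass}, and let $f$ be a solution of \eqref{eq:K},\eqref{eq:data}. Suppose that $t_j\to\infty$, $x_j\in\Omega$, and that $\rho(t_j,x_j+\cdot)$ converges weakly-$*$ to a measure $\bar\rho$. Then $\bar\rho$ is absolutely continuous.
\end{theorem}

\subsection{Self-similar collapse of the velocities}
Theorem \ref{thm:ac} is the main step towards the following description of $f$ itself, which is proved in \S\ref{sec:ss}.

\begin{theorem}[{\bf Self-similar flocking}]\label{thm:main}
Under the hypotheses of Theorem \ref{thm:ac} on $\phi$ and $f$, there are at most countably many profiles $F_k\in L^1_+(\Omega\times\RR^n)$, paths $\xi_k(t)\in\Omega$, Borel fields $u_k(t,y)\in\RR^n$ and $\lambda_k(t,y)\in\RR$, and a function $0\le f_\disp\le f$, such that
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\Big\|f-f_\disp-\sum_k e^{n\lambda_k}F_k\big(x-\xi_k(t),\,e^{\lambda_k}(v-u_k)\big)\Big\|_{L^1(\Omega\times\RR^n)}=0.
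\end{equation}
Here $u_k$ and $\lambda_k$ are evaluated at $(t,x-\xi_k(t))$. Moreover, with $\rho_k(y)=\int F_k(y,\omega)\dd\omega$, the following hold.

\noindent{\rm(i)} The velocity $\dot\xi_k(t)$ has a limit $U_k$, and for $\rho_k$-a.e.\ $y$,
\begin{equation}\label{eq:rate}
u_k(t,y)\longrightarrow U_k,\qquad \frac{\lambda_k(t,y)}{t}\longrightarrow\phi*\rho_k(y)>0.
\end{equation}

\noindent{\rm(ii)} If $\Omega=\TT^n$, the sum is finite and $f_\disp=0$. If $\Omega=\RR^n$, the density $\rho_\disp=\int f_\disp\dd v$ vanishes locally,
\[
\sup_{x}\int_{|x'-x|\le1}\rho_\disp(t,x')\dd x'\longrightarrow0.
\]
\end{theorem}

Integration of \eqref{eq:main} in $v$ gives strong convergence of the density.

\begin{corollary}[{\bf Strong flocking}]\label{cor}
One has
\[
\Big\|\rho(t)-\rho_\disp(t)-\sum_k\rho_k(\cdot-\xi_k(t))\Big\|_{L^1(\Omega)}\longrightarrow0.
\]
In particular, on the torus the orbit $\{\rho(t)\}_{t\ge0}$ is relatively compact in $L^1$. If $\Omega=\RR^n$, $\int^\infty\varphi=\infty$, and $f_0$ has compact support and mean velocity $\bar u$, then $\rho(t,\cdot+t\bar u)$ converges in $L^1(\RR^n)$.
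\end{corollary}

\begin{remark}[{\bf Comparison with results on mono-kinetic closure}]
In \cite{Tad2025} the pressure is shown to decay exponentially provided that a threshold condition holds along the solution, and the specific entropy is shown to decrease to $-\infty$ under a thickness condition. In \cite{CCT2026}, Lagrangian solutions with heavy-tailed kernels and compactly supported mono-kinetic data are shown to converge weakly, along subsequences, to mono-kinetic traveling measures. Theorem \ref{thm:main} needs no condition along the solution and no heavy tail. It identifies the local width of the velocity distribution as $e^{-\lambda_k}$. The rate \eqref{eq:rate} is exact, because $F_k$ is a function and carries the full mass of the flock. The theorem concerns the $L^1$ norm and gives no rate for the pressure, which may be dominated by a small mass of late arrivals.
\end{remark}

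\begin{remark}[{\bf Where the difficulty lies}]
A standard way to control the density in a dissipative Vlasov equation is to show that the gradient of the force is integrable in time; see \cite{HMM2020} for the Vlasov--Navier--Stokes system. With a short-range kernel no decay rate is available. Moreover, $|\nabla\phi|$ is not bounded by a multiple of $\phi$, so agents passing at the edge of the communication range can strain a flock at little cost in dissipation. The energy controls this strain only in $L^2(\mathrm{d}t)$. We show that this suffices to control volumes, because the trace of the strain is an exact time derivative. Once a flock is known to be absolutely continuous, almost all of its agents are surrounded by other members. These neighbors shield them, and their strain turns out to be in $L^1(\mathrm{d}t)$.
\end{remark}

\begin{remark}[{\bf What is not claimed}]
We do not decide when a short-range crowd forms a \emph{single} flock; compare the conjecture in \cite{Shv2023}. In the whole space we do not describe $f_\disp$ beyond (ii).
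\end{remark}

\section{Lagrangian formulation}\label{sec:lag}

\noindent{\bf Notations}. Agents are labeled by their initial states $z=(x,v)$, distributed according to $\mu:=f_0\dd z$. The characteristics $(X,V)(t,z)$ solve
\begin{equation}\label{eq:char}
\dot X=V,\qquad \dot V=b(t,X)-a(t,X)V=\int\phi(X-X')(V'-V)\dd\mu'.
\end{equation}
We abbreviate $X'=X(t,z')$, $X_i=X(t,z_i)$, $\mathrm{d}\mu'=\mathrm{d}\mu(z')$, and so on. Dots denote time derivatives, and $|M|$ is the operator norm of a matrix $M$. On bounded time intervals $|V|+|\dot V|\le C(1+|v|)$, which justifies the differentiations under the integral below.

\subsection{Two dissipation laws}
The symmetry of $\phi$ gives the energy law
\[
\ddt\int|V|^2\dd\mu=-\int\DD(t,z)\dd\mu,\qquad \DD(t,z):=\int\phi(X-X')|V-V'|^2\dd\mu'.
\]
Therefore
\begin{equation}\label{eq:D}
\int_0^\infty\DD(t,z)\dd t<\infty\qquad\text{for $\mu$-a.e.\ }z.
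\end{equation}

We also need a law which is linear in the velocity differences. It comes from the first variation $\iint|V-V'|$, which was used for finitely many agents in \cite{Shv2023}. Related monotone functionals appear in \cite{HTs2013,HO2016}. The two-agent dissipation in \cite{Shv2023} degenerates as $N\to\infty$, and we replace it by a three-agent one. Set
\[
\Theta(t,z_1,z_2,z_3):=\min_{i<j}\phi(X_i-X_j),\qquad \Sigma(t,z_1,z_2,z_3):=\sum_{i<j}|V_i-V_j|.
\]

\begin{lemma}[{\bf Dissipation of triples}]\label{lem:triple}
One has
\[
\int_0^\infty\!\!\iiint\Theta\,\Sigma\dd\mu^{\otimes3}\dd t\le3\sqrt n\iint|v-v'|\dd\mu\dd\mu'.
\]
\end{lemma}

\begin{proof}
Let $s$ be one component of $V$ and put $\mathscr{G}(t):=\iint|s_1-s_3|\dd\mu^{\otimes2}$. This function is locally Lipschitz. With $\operatorname{sgn}0=0$, we have for a.e.\ $t$
\[
-\dot{\mathscr G}=2\iiint\phi(X_1-X_2)(s_1-s_2)\operatorname{sgn}(s_1-s_3)\dd\mu^{\otimes3}=\iiint\phi(X_1-X_2)N_{123}\dd\mu^{\otimes3},
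\]
where
\[
N_{123}:=(s_1-s_2)\big(\operatorname{sgn}(s_1-s_3)-\operatorname{sgn}(s_2-s_3)\big)\ge0.
\]
Collecting the coefficient of each sign, we find $N_{123}+N_{231}+N_{312}=\sum_{i<j}|s_i-s_j|$. We bound $\phi(X_1-X_2)$ from below by the symmetric function $\Theta$ and average over cyclic permutations. This gives
\[
-\dot{\mathscr G}\ge\frac13\iiint\Theta\sum_{i<j}|s_i-s_j|\dd\mu^{\otimes3}.
\]
Now integrate in time and sum over the components.
\end{proof}

\subsection{Flocks and their thickness}
Call two labels equivalent if $\int_0^\infty|V-V'|\dd t<\infty$. This is a Borel equivalence relation. Its classes of positive mass, $A_1,A_2,\dots$, are the \emph{flocks}, and $A_0$ denotes the set of all remaining labels. For each $k\ge1$ choose a reference agent $z_k\in A_k$ and put $\xi_k(t):=X(t,z_k)$. The limit
\[
Y(z):=\lim_{t\to\infty}\big(X(t,z)-\xi_k(t)\big)\in\Omega,\qquad z\in A_k,
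\]
exists. We define the measure $\rho_k:=Y_\#(\mu|_{A_k})$. A different choice of $z_k$ only translates $Y$ and $\rho_k$.

\begin{lemma}\label{lem:flocks}
{\rm(i)} $\sup_x\mu\{z\in A_0:|X(t,z)-x|\le1\}\to0$ as $t\to\infty$.

\noindent{\rm(ii)} For $k\ge1$ one has $a(t,\xi_k(t)+y)\ge\phi*\rho_k(y)-o(1)$, uniformly in $y\in\Omega$, and
\begin{equation}\label{eq:thick}
a(t,\xi_k(t)+y)\longrightarrow\phi*\rho_k(y)>0\qquad\text{for every }y\in\supp\rho_k.
\end{equation}

\noindent{\rm(iii)} If $\Omega=\TT^n$, then $\mu(A_0)=0$ and there are finitely many flocks.
\end{lemma}

\begin{proof}
We have $|\dot\Theta|\le\|\nabla\phi\|_\infty\Sigma$. By Lemma \ref{lem:triple}, for a.e.\ triple the derivative of $\Theta^2$ is integrable, so $\Theta$ has a limit. If the limit is positive then $\int^\infty\Sigma\dd t<\infty$. Thus
\begin{equation}\label{eq:alt}
\text{for a.e.\ triple, either the three labels are equivalent or }\Theta\to0.
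\end{equation}
Fix $r>0$ with $\varphi(2r)>0$.

(i) By Fubini's theorem, almost no pair in $A_0\times A_0$ is equivalent. If the agents of $A_0$ place mass $m$ in a ball of radius $r$ at time $t$, then $\varphi(2r)m^3\le\iiint_{A_0^3}\Theta\dd\mu^{\otimes3}$. The right side tends to zero by \eqref{eq:alt}. A unit ball is covered by a fixed number of balls of radius $r$.

(ii) By dominated convergence, $\int_{A_k}\phi(\xi_k+y-X')\dd\mu'\to\phi*\rho_k(y)$ uniformly in $y$. This gives the lower bound. Next we claim that
\begin{equation}\label{eq:sep}
\phi(X-X')\to0\qquad\text{for a.e.\ }(z,z')\text{ with }z\in A_k,\ z'\notin A_k.
\end{equation}
For a.e.\ such pair, $Y(z)\in\supp\rho_k$ and $\Theta(t,z,z',z'')\to0$ for a.e.\ $z''$. Given $\eps>0$, we may therefore take such a $z''$ in $A_k$ with $|Y(z'')-Y(z)|<\eps$. For large $t$ we have $|X-X''|<\eps$. Since $\phi$ is maximal at the origin, it follows that $\Theta\ge\phi(X-X')-\eps\|\nabla\phi\|_\infty$. This proves \eqref{eq:sep}. Hence the convergence in \eqref{eq:thick} holds for $\rho_k$-a.e.\ $y$, and it extends to $\supp\rho_k$ because $a$ is uniformly Lipschitz. The limit is positive since $\phi(0)>0$.

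(iii) The first claim follows from (i). By \eqref{eq:sep}, any finite collection of flocks has representatives whose mutual distances eventually exceed $2r$. This bounds the number of flocks.
\end{proof}

\section{Absence of mass concentration}\label{sec:ac}

Since $\phi\ge0$, Taylor's formula yields Glaeser's inequality $|\nabla\phi|^2\le2\|\nabla^2\phi\|_\infty\phi$, \cite{Gla1963}. Hence there is a constant $L>0$ such that
\begin{equation}\label{eq:glaeser}
\psi:=\sqrt\phi\ \text{ is $L$-Lipschitz},\qquad|\nabla\phi|\le2L\psi.
\end{equation}

\subsection{An invariant cone}
The next lemma says that two damped trajectories with equal initial velocities cannot meet, as long as the strain between them is small on average. The use of a Riccati equation to handle square-integrable perturbations is classical in asymptotic integration \cite{HaW1955}.

\begin{lemma}\label{lem:cone}
Let $\kappa>0$, and let $\gamma\ge0$ be locally integrable with
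\[
\Gamma(t):=\int_T^te^{-\kappa(t-s)/4}\gamma(s)\dd s<\frac\kappa4\qquad\text{for all }t\ge T.
\]
Suppose that $p\in C^2([T,\infty);\RR^n)$ satisfies
\[
|\ddot p+\alpha(t)\dot p|\le\gamma(t)|p|,\qquad\alpha(t)\ge\frac\kappa2,\qquad p(T)\ne0,\quad\dot p(T)=0.
\]
Then $p(t)\neq0$ and $|\dot p(t)|\le\Gamma(t)|p(t)|$ for all $t\ge T$.
\end{lemma}

\begin{proof}
Consider the maximal interval starting at $T$ on which $p\ne0$ and $q:=|\dot p|/|p|<\kappa/4$. There,
\[
\dot q\le q^2-\alpha q+\gamma\le-\frac\kappa4q+\gamma\quad\text{a.e.}
\]
Hence $q\le\Gamma$ and $|p(t)|\ge|p(T)|e^{-\kappa(t-T)/4}$. Neither condition can fail at a finite time.
\end{proof}

\subsection{The limiting flocks are absolutely continuous}

\begin{proposition}\label{prop:ac}
Each measure $\rho_k$ is absolutely continuous.
\end{proposition}

\begin{proof}
We proceed in four steps.

\smallskip\noindent{\bf Step 1}. \emph{Localization.} Fix $\kappa>0$, two integers $T,K\ge1$, and an open ball $B\subset\Omega$ of diameter at most $\min\{1,\sqrt\kappa/L\}$. We identify $B$ with a Euclidean ball. Define $\delta>0$ by
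\[
2L\delta\sqrt{2/\kappa}=\frac{\kappa}{8n}.
\]
Let $\EE$ be the set of labels $z\in A_k$ such that
\begin{gather*}
X(t,z)-\xi_k(t)\in B\quad\text{and}\quad a(t,X(t,z))\ge\kappa\qquad\text{for all }t\ge T,\\
\int_T^\infty\DD(t,z)\dd t\le\delta^2,\qquad|V(T,z)|\le K,\qquad f\big(T,X(T,z),V(T,z)\big)\le K.
\end{gather*}
By \eqref{eq:D} and \eqref{eq:thick}, countably many sets of this form cover $\mu$-almost all of $A_k$. It suffices to prove that $Y_\#(\mu|_\EE)$ has a bounded density.

We shall apply Lemma \ref{lem:cone} with functions $\gamma$ satisfying $\|\gamma\|_{L^2(T,\infty)}\le2L\delta$. For these, Young's inequality gives
\begin{equation}\label{eq:Gamma}
\Gamma\le\frac\kappa{8n},\qquad\|\Gamma\|_{L^2(T,\infty)}\le\frac{8L\delta}{\kappa}.
\end{equation}

\smallskip\noindent{\bf Step 2}. \emph{Agents of $\EE$ with the same velocity at time $T$ never meet.} Let $z_1\ne z_2$ be two such agents. Put $p=X_1-X_2$, computed in the ball $\xi_k(t)+B$, and $\psi_i=\psi(X_i-X')$. We integrate the identity
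\[
\psi_1^2(V'-V_1)-\psi_2^2(V'-V_2)+\psi_1\psi_2(V_1-V_2)=(\psi_1-\psi_2)\big(\psi_1(V'-V_1)+\psi_2(V'-V_2)\big)
\]
with respect to $\mathrm{d}\mu'$. By \eqref{eq:glaeser} and the Cauchy--Schwarz inequality,
\[
|\ddot p+\alpha\dot p|\le L\Big(\sqrt{\DD(t,z_1)}+\sqrt{\DD(t,z_2)}\Big)|p|,
\]
where
\[
\alpha:=\int\psi_1\psi_2\dd\mu'=\frac{a(t,X_1)+a(t,X_2)}2-\frac12\int(\psi_1-\psi_2)^2\dd\mu'\ge\kappa-\frac{L^2|p|^2}2\ge\frac\kappa2.
\]
Lemma \ref{lem:cone} shows that $X_1(t)\ne X_2(t)$ for all $t\ge T$.

\smallskip\noindent{\bf Step 3}. \emph{A lower bound on the Jacobian.} Let $z\in\EE$, and let $P(t)$ be the derivative of $X(t)$ with respect to $X(T)$ at fixed $V(T)$. Then $P(T)=I$, $\dot P(T)=0$, and
\[
\ddot P+a\dot P=RP,\qquad R:=\int(V'-V)\otimes\nabla\phi(X-X')\dd\mu',
\]
with $a=a(t,X)$. By \eqref{eq:glaeser}, $|R|\le2L\sqrt\DD$. We apply Lemma \ref{lem:cone} to $p=Pc$ for each $c\ne0$. It follows that $P$ is invertible and that $M:=\dot PP^{-1}$ satisfies $|M|\le\Gamma$. Moreover,
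\begin{equation}\label{eq:riccati}
\dot M+M^2+aM=R,\qquad\tr R=\int\nabla\phi(X-X')\cdot(V'-V)\dd\mu'=-\dot a.
\end{equation}
These are the kinetic counterparts of the Riccati equation and the trace identity for Euler alignment, due to \cite{CCTT2016} for $n=1$, \cite{HeT2017} for $n=2$, and \cite{Tad2025} for general $n$.

Put $\mathsf e:=a+\tr M$ and $J:=\det P>0$. By \eqref{eq:Gamma}, $\kappa/2\le\mathsf e\le\phi(0)+\kappa$. The trace of \eqref{eq:riccati} reads $\dot{\mathsf e}=-\tr(M^2)-a\tr M$. Together with $\dot J=J\tr M$, this gives
\begin{equation}\label{eq:eJ}
\ddt\log(\mathsf eJ)=\frac{(\tr M)^2-\tr(M^2)}{\mathsf e}.
\end{equation}
The terms linear in $M$, which we control only in $L^2(\mathrm{d}t)$, have canceled. The right side is at most $4n^2\Gamma^2/\kappa$ in absolute value, and is integrable by \eqref{eq:Gamma}. Hence
\begin{equation}\label{eq:J}
J(t)\ge c_0>0\qquad\text{for all }t\ge T,\ z\in\EE,
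\end{equation}
where $c_0$ depends only on $\kappa$, $n$ and $\phi$.

\smallskip\noindent{\bf Step 4}. \emph{Conclusion.} For $|v|\le K$, let $\EE_v$ be the set of positions at time $T$ of those agents of $\EE$ whose velocity at time $T$ is $v$. The $C^1$ map $X(T)\mapsto X(t)-\xi_k(t)$, at fixed $V(T)=v$, is injective on $\EE_v$ by Step 2. Its Jacobian there is at least $c_0$ by Step 3. Since $f(T)\le K$ at these points, the area formula gives, for every open set $O\subset\Omega$,
\[
\mu\{z\in\EE:X(t,z)-\xi_k(t)\in O\}\le\int_{|v|\le K}\frac{K|O|}{c_0}\dd v=C|O|.
\]
Letting $t\to\infty$ and using Fatou's lemma, we obtain $\mu\{z\in\EE:Y(z)\in O\}\le C|O|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
By Lemma \ref{lem:flocks}(i), the agents of $A_0$ contribute nothing to $\bar\rho$. After passing to a diagonal subsequence, each sequence $\xi_k(t_j)-x_j$ either converges or tends to infinity. Accordingly, the flock $A_k$ contributes either a translate of $\rho_k$ or zero. The masses $\mu(A_k)$ are summable, so $\bar\rho$ is the sum of these contributions. Proposition \ref{prop:ac} completes the proof.
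\end{proof}

\section{Self-similar collapse}\label{sec:ss}

We fix a flock $A_k$ and write $\xi=\xi_k$.

\subsection{Shielded points}
We say that an open ball $B\subset\Omega$ is \emph{shielded} if $\inf_B\phi*\rho_k>0$ and
\begin{equation}\label{eq:shield}
\int_0^\infty\sup_{y\in B}\int\big(\phi+|\nabla\phi|\big)(\xi+y-X')\,|V'-\dot\xi|\dd\mu'\dd t<\infty.
\end{equation}
A point is shielded if it lies in a shielded ball.

\begin{lemma}\label{lem:shield}
Every Lebesgue density point of $S:=\supp\rho_k$ is shielded. Consequently, $\rho_k$-a.e.\ point is shielded.
\end{lemma}

\begin{proof}
Put $\zeta:=X'-\xi(t)$ and $\mathrm{d}\nu:=|V'-\dot\xi|\dd\mu'\dd t$. We first show that
\begin{equation}\label{eq:nu}
\int\varphi\big(|\zeta-y|+\eps\big)\dd\nu<\infty\qquad\text{for all }y\in S,\ \eps>0.
\end{equation}
The labels $z\in A_k$ with $|Y(z)-y|<\eps/2$ have positive mass. By Lemma \ref{lem:triple} we can choose two of them, $z_1$ and $z_2$, such that
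\[
\int_0^\infty\!\!\int\Theta(t,z_1,z_2,z')\,|V'-V_1|\dd\mu'\dd t<\infty.
\]
For large $t$, uniformly in $z'$, the three distances between $X_1$, $X_2$ and $X'$ are at most $|\zeta-y|+\eps$. Thus $\Theta\ge\varphi(|\zeta-y|+\eps)$. Since $|V_1-\dot\xi|$ is integrable and $\nu$ is finite on bounded time intervals, \eqref{eq:nu} follows.

Let $y_0$ be a density point of $S$. If $\ell>0$ is small, then $\varphi(\ell/2)>0$, and every ball of radius $\ell/8$ centered in $\overline B(y_0,\ell)$ meets $S$. Hence there are $y_1,\dots,y_m\in S$ such that every point of $\overline B(y_0,\ell)$ is within $\ell/4$ of some $y_j$. We claim that
\begin{equation}\label{eq:dom}
\big(\phi+|\nabla\phi|\big)(y-\zeta)\le C\sum_{j=1}^m\varphi\big(|\zeta-y_j|+\ell/4\big)\qquad\text{for all }y\in B(y_0,\ell/4),\ \zeta\in\Omega.
\end{equation}
If $|\zeta-y_0|\le\ell$, one term on the right is at least $\varphi(\ell/2)$, and the claim is clear. Otherwise, consider the point at distance $\ell$ from $y_0$ on a shortest segment from $y_0$ to $\zeta$, and take $y_j$ within $\ell/4$ of it. Then
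\[
|\zeta-y_j|\le|\zeta-y_0|-\frac{3\ell}4\le|\zeta-y|-\frac\ell2.
\]
By monotonicity and \eqref{eq:tail},
\[
\big(\phi+|\nabla\phi|\big)(y-\zeta)\le(1+C_{\ell/4})\,\varphi\big(|\zeta-y|-\ell/4\big)\le(1+C_{\ell/4})\,\varphi\big(|\zeta-y_j|+\ell/4\big).
\]
This proves \eqref{eq:dom}. With \eqref{eq:nu}, it gives \eqref{eq:shield} for $B=B(y_0,\ell/4)$. On this ball we also have $\phi*\rho_k\ge\varphi(\ell/2)\rho_k(B)>0$.

The last assertion follows from Lebesgue's density theorem and Proposition \ref{prop:ac}.
\end{proof}

Changing the reference agent changes $\dot\xi$ by an integrable function and $\xi$ by a convergent one. The set of shielded points is therefore translated together with $\rho_k$. From now on we choose the reference agent so that $y=0$ is shielded. Then \eqref{eq:char} and \eqref{eq:shield} give
\begin{equation}\label{eq:xi}
\int_0^\infty|\ddot\xi|\dd t<\infty,\qquad\text{so that}\quad U_k:=\lim_{t\to\infty}\dot\xi(t)\ \text{ exists}.
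\end{equation}

\subsection{A linear problem with integrable forcing}
In the moving frame $y=X-\xi$, $\eta=V-\dot\xi$, the characteristics solve
\begin{equation}\label{eq:model}
\dot y=\eta,\qquad\dot\eta=\beta(t,y)-\alpha(t,y)\eta,
\end{equation}
with
\begin{equation}\label{eq:ab}
\alpha=a(t,\xi+y),\qquad\beta=\int\phi(\xi+y-X')(V'-\dot\xi)\dd\mu'-\ddot\xi.
\end{equation}
On a shielded ball, $\beta$ and $\nabla\beta$ are integrable in time. We first study \eqref{eq:model} when this holds on all of $\RR^n$. The argument is an elementary instance of the theory of normally attracting manifolds \cite{Fen1971}, combined with asymptotic integration in the manner of \cite{Lev1948}.

\begin{proposition}\label{prop:model}
Let $\alpha,\beta$ and their $y$-gradients be continuous on $[T_0,\infty)\times\RR^n$. Assume that
\[
0<\kappa\le\alpha\le C_0,\qquad|\nabla\alpha|\le C_0,\qquad|\beta|+|\nabla\beta|\le h(t)\in L^1(T_0,\infty).
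\]
Then there are $T\ge T_0$ and $C^1$ fields $w(t,y)\in\RR^n$, $\lambda(t,y)\in\RR$ on $[T,\infty)\times\RR^n$ such that, uniformly in $y$,
\begin{equation}\label{eq:wl}
w(t,y)\to0,\qquad\lambda(t,y)=\int_T^t\alpha(s,y)\dd s+o(t).
\end{equation}
Moreover, for every density $g(t)\in L^1(\RR^{2n})$ transported by \eqref{eq:model}, the rescaled density
\[
e^{-n\lambda(t,y)}\,g\big(t,y,\,w(t,y)+e^{-\lambda(t,y)}\omega\big)
\]
converges in $L^1(\mathrm{d}y\dd\omega)$ as $t\to\infty$.
\end{proposition}

\begin{proof}
{\bf Step 1}. \emph{The fields $w$ and $\lambda$.} Every solution of \eqref{eq:model} satisfies
\begin{equation}\label{eq:eta}
|\eta(t)|\le|\eta(T)|e^{-\kappa(t-T)}+H(t),\qquad H(t):=\int_T^te^{-\kappa(t-s)}h(s)\dd s.
\end{equation}
Here $H(t)\to0$ and $\|H\|_{L^1(T,\infty)}\le\kappa^{-1}\|h\|_{L^1(T,\infty)}$. The difference $p=y_1-y_2$ of any two solutions satisfies
\begin{equation}\label{eq:diff}
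|\ddot p+\alpha(t,y_1)\dot p|\le\big(h+C_0|\eta_2|\big)|p|.
\end{equation}
Fix $T$ so large that $\gamma:=h+C_0H$ has $\|\gamma\|_{L^1(T,\infty)}<\kappa/4$. The corresponding function $\Gamma$ of Lemma \ref{lem:cone} satisfies $\Gamma<\kappa/4$ and $\|\Gamma\|_{L^1}\le1$.

Consider the solutions with $\eta(T)=0$. For any two of them, Lemma \ref{lem:cone} gives $|\dot p|\le\Gamma|p|$. Thus $y(T)\mapsto y(t)$ is a $C^1$ map of $\RR^n$ which is bi-Lipschitz, uniformly in $t$. Its range is open and closed, so it is a diffeomorphism. Along these solutions define
\[
w(t,y(t)):=\eta(t),\qquad\lambda(t,y(t)):=\int_T^t\alpha(s,y(s))\dd s.
\]
These fields are $C^1$, they vanish at $t=T$, and they satisfy
\begin{gather}
\partial_tw+w\cdot\nabla w=\beta-\alpha w,\qquad\partial_t\lambda+w\cdot\nabla\lambda=\alpha,\label{eq:pde}\\
|w|\le H,\qquad|\nabla w|\le\Gamma,\qquad|\nabla\lambda|\le C(t-T).\label{eq:bounds}
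\end{gather}
Also
\[
\Big|\lambda(t,y)-\int_T^t\alpha(s,y)\dd s\Big|\le C_0\int_T^t\!\int_s^\infty H(\tau)\dd\tau\dd s=o(t).
\]
This proves \eqref{eq:wl}.

\smallskip\noindent{\bf Step 2}. \emph{The rescaled flow converges.} For an arbitrary solution put
\[
\theta:=\eta-w(t,y),\qquad\omega:=e^{\lambda(t,y)}\theta,\qquad\sigma:=\lambda(t,y(t))-\int_T^t\alpha(s,y(s))\dd s.
\]
By \eqref{eq:pde},
\[
\dot\theta=-\alpha\theta-(\nabla w)\theta,\qquad\dot\sigma=\theta\cdot\nabla\lambda,\qquad\dot\omega=\dot\sigma\,\omega-(\nabla w)\omega.
\]
The first equation gives $|\theta(t)|\le C|\eta(T)|e^{-\kappa(t-T)}$. By \eqref{eq:eta} and \eqref{eq:bounds}, the functions $y$, $\sigma$ and $\omega$ converge as $t\to\infty$, locally uniformly in the data at time $T$. Hence the diffeomorphisms
\[
\Psi_t:\RR^{2n}\to\RR^{2n},\qquad(y(T),\eta(T))\mapsto(y(t),\omega(t)),
\]
converge locally uniformly to a continuous map $\Psi$. By Liouville's formula, $\det\nabla\Psi_t=e^{n\sigma(t)}$. This converges locally uniformly to a positive function.

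\smallskip\noindent{\bf Step 3}. \emph{The map $\Psi$ is injective.} Suppose that two solutions have the same limits of $y$ and $\omega$. Put $p=y_1-y_2$ and $E(t):=\exp\int_T^t\alpha(s,y_1(s))\dd s$. Note that
\begin{equation}\label{eq:E}
\int_t^\infty\frac{\mathrm{d}s}{E(s)}\le\frac1{\kappa E(t)}.
\end{equation}
Since $|\dot p|\le\Gamma|p|+|\theta_1-\theta_2|$ and $p\to0$, Gr\"onwall's inequality gives
\begin{equation}\label{eq:back}
|p(t)|\le C\int_t^\infty|\theta_1-\theta_2|\dd s.
\end{equation}
In particular $p=O(e^{-\kappa t})$, so $\lambda(t,y_1)-\lambda(t,y_2)\to0$ by \eqref{eq:bounds}. Therefore
\[
E(\theta_1-\theta_2)=e^{-\sigma_1}\big(\omega_1-e^{\lambda(t,y_1)-\lambda(t,y_2)}\omega_2\big)\longrightarrow0.
\]
By \eqref{eq:E} and \eqref{eq:back} we get $Ep\to0$, and then $E\dot p\to0$.

Let $m(t):=\sup_{s\ge t}E(s)|\dot p(s)|<\infty$. By \eqref{eq:E}, $E|p|\le m/\kappa$. We multiply \eqref{eq:diff} by $E$ and integrate from infinity, to find
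\[
m(t)\le\frac{m(t)}\kappa\int_t^\infty\big(h+C_0|\eta_2|\big)\dd s.
\]
The integral tends to zero, so $m(t)=0$ for large $t$. Then $p=\dot p=0$ for large $t$, and the two solutions coincide.

\smallskip\noindent{\bf Step 4}. \emph{Convergence in $L^1$.} The rescaled density is the push-forward
\[
(\Psi_t)_\#g(T)=\big(e^{-n\sigma(t)}g(T)\big)\circ\Psi_t^{-1}.
\]
Push-forward by a diffeomorphism is an isometry of $L^1$, so we may assume that $g(T)$ is continuous with compact support $Q$. The rescaled densities are then uniformly bounded and supported in a fixed compact set. It remains to prove pointwise convergence.

At a point $q\notin\Psi(Q)$ they vanish for large $t$. If $q=\Psi(z)$, it suffices to show that $\Psi_t^{-1}(q)\to z$. Fix $\eps>0$. By Step 3, the compact set $\Psi(\partial B(z,\eps))$ is at a distance $2d>0$ from $q$. For large $t$ the ball $B(q,d)$ contains $\Psi_t(z)$ and is disjoint from $\Psi_t(\partial B(z,\eps))$. The connected set $\Psi_t^{-1}(B(q,d))$ therefore lies in $B(z,\eps)$, as required.
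\end{proof}

\subsection{Convergence of the kinetic distribution}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f_k(t)$ be the part of $f(t)$ transported from $A_k$, for $k\geq1$, and let $f_\disp(t)$ be the part transported from $A_0$. Assertion (ii) is contained in Lemma \ref{lem:flocks}.

Fix $k\ge1$. By Lemma \ref{lem:shield}, Proposition \ref{prop:ac} and Vitali's covering theorem, there are disjoint open balls $B_j$ of radius less than $1$ which cover $\rho_k$-almost all of $\Omega$ and whose doubles $2B_j$ are shielded. We identify $2B_j$ with a ball in $\RR^n$. By Lemma \ref{lem:flocks}(ii), the coefficient $\alpha$ in \eqref{eq:ab} is at least some $\kappa_j>0$ on $2B_j$ for large $t$.

Take $\chi_j\in C_c^\infty(2B_j;[0,1])$ equal to $1$ on $B_j$. By \eqref{eq:shield} and \eqref{eq:xi}, the coefficients
\begin{equation}\label{eq:cut}
\chi_j\alpha+(1-\chi_j)\kappa_j,\qquad\chi_j\beta
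\end{equation}
satisfy the hypotheses of Proposition \ref{prop:model}. Let $T_j$, $w^j$ and $\lambda^j$ be given by that proposition. Define
\[
u_k(t,y):=\dot\xi_k(t)+w^j(t,y),\qquad\lambda_k(t,y):=\lambda^j(t,y)\qquad\text{for }y\in B_j,\ t\ge T_j,
\]
and put $u_k:=\dot\xi_k$, $\lambda_k:=0$ elsewhere. Then \eqref{eq:rate} follows from \eqref{eq:wl}, \eqref{eq:xi} and \eqref{eq:thick}. This proves (i).

The rescaling
\[
(\mathcal S_tg)(y,\omega):=e^{-n\lambda_k(t,y)}\,g\big(\xi_k(t)+y,\ u_k(t,y)+e^{-\lambda_k(t,y)}\omega\big)
\]
is an invertible isometry of $L^1(\Omega\times\RR^n)$. Up to a null set, $A_k$ is the disjoint union of the sets $A^{j,m}$, consisting of the labels with $Y\in B_j$ for which $m$ is the first integer $\ge T_j$ such that $X-\xi_k\in B_j$ for all $t\ge m$. Let $f^{j,m}$ be the corresponding part of $f_k$.

For $t\ge m$, in the moving frame, $f^{j,m}$ is transported by \eqref{eq:model} with the coefficients \eqref{eq:cut}. We continue it back to time $T_j$ by the same flow. Proposition \ref{prop:model} then shows that $\mathcal S_tf^{j,m}(t)$ converges in $L^1$. The norms $\|\mathcal S_tf^{j,m}(t)\|_{L^1}=\mu(A^{j,m})$ are independent of $t$ and summable. Hence $\mathcal S_tf_k(t)$ converges in $L^1$ to some $F_k\ge0$.

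The $y$-marginal of $\mathcal S_tf_k(t)$ converges weakly to $Y_\#(\mu|_{A_k})$. So $\int F_k\dd\omega$ is the density of this measure, and the two definitions of $\rho_k$ agree. Finally, $\|f_k(t)-\mathcal S_t^{-1}F_k\|_{L^1}$ tends to zero and is bounded by $2\mu(A_k)$. Summation over $k$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion is \eqref{eq:main} integrated in $v$. On the torus, the sums of translates of the finitely many $\rho_k$ form a compact subset of $L^1$. Since $\rho\in C([0,\infty);L^1)$ approaches this set, its orbit is relatively compact.

In the heavy-tailed case with compactly supported data, the classical flocking theorem \cite{HL2009,CFRT2010,Shv2024} gives $|v-\bar u|\le Ce^{-ct}$ on $\supp f(t)$. Thus almost all labels belong to a single flock, and $\xi_1(t)-t\bar u$ converges. The conclusion follows from the continuity of translations in $L^1$.
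\end{proof}

\end{document}
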